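# Streaming codes are preemptive schedules: exact capacities for multiplexing, multicast and relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every causal code, even a nonlinear and time-varying one, has an information profile that obeys a linear conservation law. We show that every integer solution of this law yields an explicit binary convolutional code with the corresponding recovery guarantees. This gives the exact capacity of three burst-erasure streaming problems:

- multiplexing any number of streams with arbitrary deadlines;
- multicasting to any number of receivers with arbitrary burst lengths and deadlines;
- non-adaptive relaying over two hops.

Each was previously known only for restricted parameters. We also determine the multiplexing region under both burst and isolated erasures when the deadlines are separated, and we prove that systematic codes cannot always achieve capacity. The last two results answer questions of Fong, Khisti, Li, Tan, Zhu and Apostolopoulos.

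## 1. Model, previous work and results

Intervals $[a,b]$ consist of integers, and $\langle y\rangle_B=\min\{B,\max\{0,y\}\}$.

At each time $t\ge0$, a source produces $s_t\in\mathbb F^k$, where $\mathbb F$ is a finite field. The encoder sends a packet $x_t=f_t(s_{\le t})\in\mathbb F^n$. The maps $f_t$ are arbitrary. The redundancy is $r=n-k$. Coordinate $i$ has *deadline* $T$ if every $s^i_t$ must be recovered without error by time $t+T$.

Let $1\le N\le B$, and let $T_{\max}$ be the receiver's largest deadline. The *$(N,B)$-channel* [4] erases packets subject to one rule. In every window of $T_{\max}+1$ slots, the erased set has size at most $N$ or lies in an interval of length $B$. The *$B$-burst channel* is the case $N=1$.

Our converses use only patterns consisting of one burst, or of $N$ erasures in total. The results therefore also hold for longer windows and, when $N=1$, for the single-burst model of [3, 8]. A capacity region is the closure of the set of achievable rates.

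### 1.1 Multiplexing

There are $K$ streams with deadlines $B\le T_1<\dots<T_K$. Stream $j$ has $k_j$ coordinates and rate $R_j=k_j/n$.

Martinian and Sundberg [1] found the capacity $T/(T+B)$ for $K=1$. For $K=2$, Badr et al. [2] solved the case $T_2\le T_1+B$, and Fong et al. [3] solved the case $T_2>T_1+B$. We solve every $K$, at every packet size.

**Theorem 1.** *For nonnegative integers $k_1,\dots,k_K,r$, the following are equivalent.*

1. *Some code with these parameters meets all deadlines on the $B$-burst channel.*
2. *For every integer $m\ge0$,*
$$\sum_j k_j\langle m+B-T_j\rangle_B\le mr.\tag{1}$$
3. *One can schedule $k$ tasks of length $B$, of which $k_j$ have deadline $T_j$, preemptively on $r$ identical machines.*
4. *Over every finite field, some linear, time-invariant, finite-memory code with these parameters meets all deadlines.*

*The capacity region is the set of $R\ge0$ satisfying*
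$$\sum_j\big(T_i+\langle T_i+B-T_j\rangle_B\big)R_j\le T_i\qquad(i=1,\dots,K).$$

### 1.2 Multicast

One stream is sent to several receivers. Receiver $i$ sees a $B_i$-burst channel and has deadline $T_i\ge B_i$.

Khisti and Singh [7] posed the two-receiver problem. Badr, Lui and Khisti [8] solved it outside their "region (f)",
$$B_1\le T_1<B_2\le T_2<T_1+B_1.\tag{2}$$
Within this region they gave an upper bound and solved the boundary cases $T_1=B_1$ and $T_2=B_2$.

**Definition.** A *$(k,r)$-profile of depth $D$* is a pair of real arrays $J_d(\ell),S_d(\ell)$, indexed by $0\le d\le D$ and $\ell\ge0$, with two properties.

- **(P1)** $J_d$ and $S_d$ are nonincreasing in $\ell$ and vanish for $\ell>d$. Also $J_d(0)=k$ and $S_d(0)=r$.
- **(P2)** For $d,\ell\ge1$,
$$J_d(\ell)-J_{d-1}(\ell)=S_{d-1}(\ell-1)-S_d(\ell)\ \ge 0.$$

**Theorem 2.** *For any number of receivers, the multicast capacity is the value of the following linear program: maximize $k$ over $(k,1-k)$-profiles of depth $\max_iT_i$ satisfying $J_{T_i}(B_i)=k$ for all $i$. A binary convolutional code attains it. For two receivers in region (2), the capacity is*
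$$\frac{T_1}{2T_1+B_1\dfrac{B_2-T_1}{T_2-T_1}}.\tag{3}$$

For example, $(B_1,T_1,B_2,T_2)=(3,4,5,6)$ has capacity $8/19$, below the bound $3/7$ of [8]. To the best of our recollection, (3) was conjectured in D. Lui's master's thesis at the University of Toronto.

### 1.3 Relaying

The source sends $x_t\in\mathbb F^n$ to a relay over a $B_1$-burst channel. The relay sends $y_t\in\mathbb F^n$, a function of its observations through time $t$, over a $B_2$-burst channel. The end-to-end deadline is $T\ge B_1+B_2$, and both channels have window $T+1$. A code is *non-adaptive* if $y_t$ does not depend on which admissible pattern occurs on the first link.

Singhvi, Gayathri and Kumar [10] gave an upper bound and attained it under a divisibility condition. Wang, Ma, Li and Zhang [11] attain it in a larger range. For equal bursts, they proved that the quantity (5) below is an upper bound for systematic codes whose relay forwards source coordinates with fixed delays. They left its tightness open.

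**Theorem 3.** *The non-adaptive capacity is the maximum of $k=\sum_{d=0}^T\nu_d$ over $\nu\ge0$ subject to*
$$\sum_d\nu_d\langle m+B_1-d\rangle_{B_1}\le mr,\qquad
\sum_d\nu_d\langle m+B_2-(T-d)\rangle_{B_2}\le mr\tag{4}$$
*for $0\le m\le T$, where $r=1-k$. Binary codes attain it. If $B_1=B_2=B$ and $T=(p+1)B+q$ with $0\le q<B$, the capacity is*
$$\frac{Bp(p+1)}{B(p+1)^2-q}.\tag{5}$$

### 1.4 The two questions in [3]

The first question is to extend multiplexing to the $(N,B)$-channel. The single-stream capacity is $(T-N+1)/(T-N+1+B)$ [5, 6]. For two streams with $T_2>T_1+B$, Yuan, Tan and Huang [12] gave an achievable region.

**Theorem 4.** *The capacity region of the $(N,B)$-channel is contained in the set of $R\ge0$ satisfying*
$$B(R_1+\dots+R_j)\le(T_j-N+1)\Big(1-\sum_iR_i\Big)\qquad(j=1,\dots,K).\tag{6}$$
*It equals this set if and only if $T_{j+1}-T_j>B-N$ for all $j<K$.*

This covers the whole regime considered in [3, 12]. For $2\le N<B$, the region is strictly larger than that of [12].

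The second question is whether systematic codes, in which $x_t$ contains $s_t$, achieve the two-stream burst capacity region when $T_1+B<T_2<T_1+2B$. They do not.

**Theorem 5.** *Let $T_2=T_1+B+\tau$ with $0<\tau<B$. Every systematic code for the $B$-burst channel satisfies*
$$Bk_1+\frac{T_1(B-\tau)}{T_1+\tau}(k_2-r)\le T_1r.\tag{7}$$
*The corner $(k_1:k_2:r)=(T_1:B+\tau:B)$ of the capacity region violates (7), so systematic codes cannot approach it.*

**Borrowed ideas.** Our time averaging extends the averaging over offsets in [3]. The exchange step in Section 3 is modelled on the Berlekamp–Massey length change and on partial realization theory [13, 14]. The scheduling criterion is due to Horn [15]. Symbol-wise forwarding comes from [9]. Recovering a symbol modulo earlier symbols is also used in [11].

## 2. Every code has a profile

Take the source symbols independent and uniform, and measure entropy in units of $\log|\mathbb F|$. Variables with negative time index are constants. A bar denotes the average over time shifts. For example,
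$$\bar H(x_d\mid x_{<0})=\lim_M\frac1M\sum_{t=0}^{M-1}H(x_{t+d}\mid x_{<t}).$$
We take all limits along one subsequence on which the countably many bounded averages in use converge. Barred quantities satisfy the Shannon inequalities and are unchanged when all indices are shifted together.

Suppose the source is decodable from the unerased packets with some finite delay $T$. For every set $U$ of source coordinates,
$$\bar I(x_0;s^U_{\le0}\mid x_{<0})=|U|.\tag{8}$$
Indeed, causality and the chain rule give
$$\sum_{t<M}I(x_t;s^U_{\le t}\mid x_{<t})=I(x_{<M};s^U_{<M}),$$
which lies between $(M-T)|U|$ and $M|U|$. In particular, $\bar H(x_0\mid x_{<0})=k$.

For $0\le\ell\le d$, define
$$J_d(\ell)=\bar I(x_0;x_{[\ell,d]}\mid x_{<0}),\qquad
S_d(\ell)=n-\bar H(x_d\mid x_{[\ell,d-1]},x_{<0}).$$
Set both to zero for $\ell>d$.

**Lemma 6.** *These arrays form a $(k,r)$-profile of every depth. If $(x_{<t},x_{[t+\ell,t+d]})$ determines $s^U_{\le t}$ for all $t$, then $J_d(\ell)\ge|U|$.*

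*Proof.* Property (P1) follows from (8), the bound $H(x_t)\le n$, and the fact that conditioning reduces entropy. Property (P2) is trivial for $\ell>d$. For $1\le\ell\le d$,
$$J_d(\ell)-J_{d-1}(\ell)=\bar H(x_d\mid x_{[\ell,d-1]},x_{<0})-\bar H(x_d\mid x_{[\ell,d-1]},x_{\le0})\ge0.$$
The first entropy is $n-S_d(\ell)$. After a shift by one slot, the second is $n-S_{d-1}(\ell-1)$. The last assertion follows from (8) by data processing. ∎

**Lemma 7.** *For all $m\ge0$,*
$$\sum_{\ell=1}^BJ_{m+\ell-1}(\ell)\le mr.\tag{9}$$
*Consequently, if $J_d(B)\ge\sum_{e\le d}\nu_e$ for all $d$, then $\sum_d\nu_d\langle m+B-d\rangle_B\le mr$.*

*Proof.* Call the sum $h(m)$. Then $h(0)=0$, and (P2) telescopes to
$$h(m)-h(m-1)=r-S_{m+B-1}(B)\le r.$$
For the second assertion, use $J_d(\ell)\ge J_d(B)$ in (9). Exactly $\langle m+B-d\rangle_B$ indices $\ell\in[1,B]$ satisfy $m+\ell-1\ge d$. ∎

## 3. The exchange game and its code

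There are $k$ *shelves* and $r$ *machines*. Each holds a token with a nonnegative integer value, initially $0$. Each round has two steps.

- **Work.** The value on every machine increases by one.
- **Swap.** The player chooses disjoint machine–shelf pairs in which the machine has the strictly larger value. Each pair exchanges tokens.

The player may also reset values to $0$ between rounds.

**Lemma 8.** *For every integer-valued profile there is a play without resets in which, after round $d$, exactly $J_d(\ell)$ shelves and $S_d(\ell)$ machines have value at least $\ell$.*

*Proof.* Use induction on $d$. After the work step of round $d$, the number of tokens of value at least $\ell\ge1$ is
$$J_{d-1}(\ell)+S_{d-1}(\ell-1)=J_d(\ell)+S_d(\ell).$$
So the multiset of all values is already correct.

Let $A$ and $A'$ be the current and the required multisets of shelf values. The values in $A'\setminus A$ are available on machines. The multisets $A'\setminus A$ and $A\setminus A'$ have equal size and no common value. Since $J_d\ge J_{d-1}$, pairing them in sorted order matches each value of $A\setminus A'$ with a larger one. Swap these pairs. ∎

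**Lemma 9.** *Every finite play defines, over any field, a causal linear time-invariant finite-memory code with $k$ inputs and $k+r$ outputs. There are sequences $\alpha^{i,d}$, one for each shelf $i$ and round $d$, with the following properties.*

- **(a)** *$s_t$ is a function of $x_t$ and $s_{<t}$.*
- **(b)** *$\alpha_t^{i,d}-s^i_t$ is a linear function of $s_{<t}$. It is zero if shelf $i$ does not swap after round $d$.*
- **(c)** *If shelf $i$ has value $\ell$ after round $d$, then $\alpha^{i,d}_t$ is a linear function of $x_{[t+\ell,t+d]}$.*

*Proof.* Attach a two-sided sequence $\alpha^i$ to each shelf and $\beta^j$ to each machine. Transform them along the play as follows.

- A work step replaces every $\beta^j_t$ by $\beta^j_{t+1}$.
- A swap replaces the pair $(\alpha,\beta)$ by $(\beta,\beta-\alpha)$.
- A reset changes no sequence.

These operations are invertible. Prescribe the *final* sequences to be $\alpha^i=s^i$ and $\beta^j=0$, with $s_t=0$ for $t<0$. Let the coordinates of $x$ be the resulting *initial* sequences. Let $\alpha^{i,d}$ be the sequence on shelf $i$ after round $d$.

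We claim that between rounds, $\alpha^i_t-s^i_t$ and $\beta^j_t$ are linear functions of $s_{<t}$. This holds at the end of the play. To undo a round, replace each swapped pair $(\alpha,\beta)$ by $(\alpha-\beta,\alpha)$, and then delay every machine sequence by one slot. This preserves the claim. Causality, (a) and (b) follow.

For (c), we prove the same statement for shelves and machines together, by forward induction. It holds for $d=0$. A work step shifts a machine's window by one, as required. Suppose a machine of value $a$ swaps with a shelf of value $\ell<a$. Then $\beta_t$ is a function of $x_{[t+a,t+d]}$, and $\beta_t-\alpha_t$ is a function of $x_{[t+\ell,t+d]}$. These are the windows required after the swap. A reset only weakens the statement. ∎

## 4. Multiplexing: proof of Theorem 1

A *schedule* assigns at most $r$ distinct tasks to each slot $1,2,\dots$. Each task must receive exactly $B$ slots by its deadline. Its *progress* is the number of slots received so far.

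Call a schedule *fair* if, whenever a task $Y$ runs in slot $d+1$ but not in slot $d\ge1$, both of the following hold:

- exactly $r$ tasks run in slot $d$;
- every task that runs in slot $d$ but not in slot $d+1$ has strictly more progress than $Y$ after slot $d$.

**Lemma 10.** *If (1) holds, a schedule exists. If a schedule exists, a fair one exists. In that case there is a play in which, for each task, a separate shelf reaches value $B$ by the task's deadline and never swaps again.*

*Proof.* Let task $i$ have deadline $D_i$. Form a flow network with the following arcs:

- from the source to each task, with capacity $B$;
- from task $i$ to each slot $d\le D_i$, with capacity $1$;
- from each slot to the sink, with capacity $r$.

A cut with $m$ slots on the source side has capacity at least
$$mr+\sum_i\langle D_i-m\rangle_B=mr+kB-\sum_i\langle m+B-D_i\rangle_B\ge kB.$$
An integral maximum flow is therefore a schedule.

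Choose a schedule maximizing the sum of squared progress over all tasks and all slots up to the last deadline. Let $Y$ be as in the definition of fairness. If slot $d$ were not full, moving $Y$ from slot $d+1$ to slot $d$ would increase the sum.

Now suppose $X$ runs in slot $d$ but not $d+1$, and that $X$ and $Y$ have progress $a\le\ell$ after slot $d$. Since $\ell<B$, the task $X$ runs again after slot $d+1$. Exchanging $X$ and $Y$ in these two slots therefore respects all deadlines. It increases the sum by $2(\ell-a)+2$, a contradiction. Hence the schedule is fair.

To obtain the play, use the $k$ tasks as tokens, each with value equal to its progress. Add $r$ blank tokens, which are reset to $0$ after every round. During round $d$, the machines hold the tasks of slot $d$, filled out with blanks.

At the end of the round, swap the tokens leaving the machines with those entering. If a task enters, fairness shows that all leaving tokens are tasks, each of larger value than every entering token. Otherwise, tasks of positive value are replaced by blanks. All swaps are thus legal. A finished task goes to a shelf and stays there. ∎

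*Proof of Theorem 1.* Assume statement 1, and erase $[t,t+B-1]$. By time $t+d$, the receiver has decoded every stream of deadline at most $d$ through source time $t$. Lemma 6 gives
$$J_d(B)\ge F(d):=\sum_{j:\,T_j\le d}k_j.\tag{10}$$
Lemma 7 now gives statement 2. By Lemma 10, statement 2 implies statement 3.

Assume statement 3. Lemmas 9 and 10 give a code in which each coordinate $s^i_t$, of deadline $D_i$, is a function of $x_{[t+B,t+D_i]}$ alone. We decode by induction on the due time $t'=t+D_i$.

If $[t+B,t']$ has no erasure, we are done. Otherwise, the channel rule for the window $[t'-T_K,t']$ shows that $[t'-T_K,t]$ has no erasure. All source packets produced before $t'-T_K$ were due before $t'$, so they are known. Repeated use of Lemma 9(a) recovers $s_t$. This proves statement 4, which implies statement 1.

Finally, the left side of (1) vanishes at $m=0$. It is convex between consecutive points of $\{0,T_1,\dots,T_K\}$ and constant after $T_K$. Thus **it suffices to check (1) at the deadlines**. Substituting $r=n-\sum_jk_j$ gives the stated region. ∎

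**Example.** Take $B=r=2$ and three coordinates $a,b,c$ with deadlines $3,2,3$. Over $\mathbb F_2$, the construction gives
$$x_t=(a_t,\ \ b_t+a_{t-1}+c_{t-2},\ \ c_t,\ \ b_{t-2},\ \ b_{t-1}+a_{t-2}).$$
Here $x_{t+2}$ determines $b_t$, and $(x_{t+2},x_{t+3})$ determines $a_t$ and $c_t$.

## 5. Multicast: proof of Theorem 2

By Lemma 6, every multicast code has a profile with $J_{T_i}(B_i)=k$ for all $i$. Dividing it by $n$ gives a feasible point of the linear program.

Conversely, the program has a rational optimum. Scale it to integers and apply Lemma 8. In the resulting play, every shelf has value at least $B_i$ after round $T_i$.

Any play with this property gives a multicast code by Lemma 9. Indeed, suppose receiver $i$ knows $s_{<t}$. If $x_t$ arrives, the receiver uses (a). Otherwise $[t+B_i,t+T_i]$ has no erasure, and it uses (b) and (c) with $d=T_i$. This proves the general statement.

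Now assume (2), and put
$$\theta=\frac{B_2-T_1}{T_2-T_1}\in(0,1].$$
Formula (3) says that the least possible value of $r/k$ is $1+\theta B_1/T_1$.

**Lower bound.** By the preceding argument, it suffices to consider plays of $T_2$ rounds without resets. Call a machine *late* if it swaps after round $T_1$. Let $\mu$ be the number of late machines.

The total that a machine has added to the shelves equals the number of elapsed rounds minus its current value. A machine that is not late adds at most $T_1$. A late machine receives a value of at least $B_1$ in its last swap, so it adds at most $T_2-B_1$. Hence
$$kB_2\le rT_1-\mu(T_1+B_1-T_2).$$

Next, sum $\max\{v-T_1,0\}$ over the values $v$ on shelves and late machines. This sum is zero after round $T_1$. Later swaps preserve it, and each work step raises it by at most $\mu$. It ends at no less than $k(B_2-T_1)$, so $\mu\ge\theta k$. Since $T_1+B_1>T_2$,
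$$rT_1\ge kB_2+\theta k(T_1+B_1-T_2)=k(T_1+\theta B_1).$$

**Construction.** Choose $k$ so that $\mu=\theta k$ and $\mu B_1/T_1$ are integers. Take $r=k+\mu B_1/T_1$.

During the first $T_1$ rounds, let $k$ machines work until they hold value $T_1$. By Lemma 10, the other $\mu B_1/T_1$ machines can meanwhile raise $\mu$ shelves to value $B_1$.

Regard the $k$ tokens of value $T_1$ as tasks of length $B_2-T_1$. By Lemma 10, they have a fair schedule on $\mu$ machines in $T_2-T_1$ slots. Every slot is full, because $k(B_2-T_1)=\mu(T_2-T_1)$.

In round $T_1$, swap the $k-\mu$ tasks not used in the first slot onto the shelves that still hold $0$. All shelves now have value at least $B_1$. Follow the schedule, whose swaps are legal by fairness. In round $T_2$, swap the $\mu$ tasks still on machines onto the $\mu$ shelves filled in the first phase. All shelves now have value $B_2$. ∎

## 6. Relaying: proof of Theorem 3

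**Converse.** Both $x$ and $y$ are causal codes for the source. They therefore have $(k,r)$-profiles, with first arrays $J^x$ and $J^y$. Moreover, $x_{\le t}$ determines $y_{\le t}$, and $y_{\le t+T}$ determines $x_{\le t}$. For $0\le d\le T$, define
$$\nu_d=\bar I(x_0;y_d\mid x_{<0},y_{<d})\ge0.$$

The chain rule in $y$ gives
$$\sum_{e\le d}\nu_e=\bar I(x_0;y_{\le d}\mid x_{<0}).$$
For $d=T$ this equals $k$. By non-adaptivity, $y_{\le d}$ is a function of $(x_{<0},x_{[B_1,d]})$. Therefore
$$\sum_{e\le d}\nu_e\le J^x_d(B_1).$$

Shift invariance also gives $\nu_e=\bar I(x_{-e};y_0\mid x_{<-e},y_{<0})$. Since $y_{<0}$ determines $x_{<-T}$, the chain rule in $x$ gives
$$\sum_{e\ge T-d}\nu_e=\bar I(x_{\le d-T};y_0\mid y_{<0})\le J^y_d(B_2).$$
The inequality holds because $(y_{<0},y_{[B_2,d]})$ determines $s_{\le d-T}$, and hence $x_{\le d-T}$.

Both bounds extend to $d>T$ by monotonicity. Apply Lemma 7 to each link and divide by $n$ to obtain (4).

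**Achievability.** Scale a rational optimum to integers. The constraints at $m=0$ force $\nu$ to be supported in $[B_1,T-B_2]$.

By Theorem 1, the first link can deliver $\nu_d$ coordinates with deadline $d$, simultaneously for all $d$. The relay feeds each such symbol into a second encoder exactly $d$ slots after the symbol was produced. By Theorem 1 again, the second link can deliver it within a further $T-d$ slots. This code is non-adaptive.

**Equal bursts.** For $d\ge0$,
$$\sum_{i=0}^p\langle(i+1)B-d\rangle_B\ge(p+1)B-d.$$
Adding both constraints in (4) over $m=0,B,\dots,pB$ therefore gives
$$k\big((p+1)B-q\big)\le rBp(p+1).$$
This is the upper bound (5).

To attain it, take $r=(p+1)B-q$. For each $i\in[1,p]$, put mass $B(p+1-i)$ at $d=iB$ and mass $Bi$ at $d=iB+q$. The total mass is $Bp(p+1)$. The distribution is symmetric under $d\mapsto T-d$, so only the first link needs checking, and only at its deadlines.

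At $m=iB$, the left side of (4) is
$$B^2(p+1)i-qBi=iBr.$$
At $m=iB+q$, it is
$$B^2(p+1)i+qB(p-i)=iBr+qBp\le(iB+q)r.\qquad∎$$

## 7. Bursts and isolated erasures: proof of Theorem 4

Put $\delta=B-N$, and let $F$ be as in (10).

### 7.1 Converse

Fix $j$ and let $m=T_j-N+1$. We claim that $J_{m+\ell-1}(\ell)\ge F(T_j)$ for every $\ell\in[1,B]$. For $\ell\ge N$, this follows from (10). For $\ell<N$, apply Lemma 6 to the shifts of the pattern
$$[0,\ell-1]\cup[m+\ell,T_j],$$
which has $N$ erasures. Now (9) gives $BF(T_j)\le mr$, which is (6).

If $T_{j+1}-T_j\le\delta$, then (10) shows that the term $\ell=B$ in (9) is at least $F(T_{j+1})$. Hence $BF(T_j)+k_{j+1}\le mr$. This excludes the point at which all inequalities (6) are tight.

### 7.2 Reduction to one block code

Assume that all gaps exceed $\delta$. In the coordinates $\kappa_j=BF(T_j)/r$, region (6) becomes
$$0\le\kappa_1\le\dots\le\kappa_K,\qquad \kappa_j\le T_j-N+1.$$
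At a vertex, every maximal run of equal positive coordinates meets the upper bound at its first index. Thus a vertex discards some streams and makes the constraints of the others tight. Discarding streams preserves the gap condition.

Placing codes side by side realizes rational convex combinations. It therefore suffices to construct, over every sufficiently large field, a code with $r=B$ and $F(T_j)=T_j-N+1$ for all $j$.

Let $T=T_K$ and $k=T-N+1$. We use a block code with message $w_0,\dots,w_{k-1}$ and codeword $c_0,\dots,c_{T+\delta}$, where $c_p$ depends only on $w_{\le p}$. As in [1], a new block starts in every slot. The symbol $w_p$ is produced, and $c_p$ is sent, $p$ slots after its block starts.

Put $p_j=T-T_j$ and $p_0=k$. Give stream $j$ the positions $[p_j,p_{j-1}-1]$. There are at least $\delta+1$ of them, and position $p_j+i$ is due at time $T+i$. We classify the positions as follows.

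- Each $p_j$ is *long*.
- The positions $p_j+1,\dots,p_j+\delta$ are *short*. They form *group $j$*.
- All other positions are *ordinary*.

It suffices to recover every $w_{p_j+i}$ at time $T+i$ for $0\le i\le\delta$, and all of $w$ at time $T+\delta$.

### 7.3 Construction

**Outer code.** Number the non-long positions $1,\dots,M$ in order. Call their message symbols $u_1,\dots,u_M$, and put $u_q=0$ outside $[1,M]$.

Choose vectors $z_q\in\mathbb F^\delta$ for $1-\delta\le q\le M+\delta$ such that:

- any $\delta$ consecutive vectors form a basis;
- $z_q$ is the unit vector $e_i$ if $q$ is the $i$th index of a group, or if $q=M+i$.

No $\delta$ consecutive indices contain a repeated prescribed vector. A generic choice of the remaining vectors therefore works over any sufficiently large field. Write $z_q=\sum_{h=1}^\delta\lambda_{q,h}z_{q-h}$, and set
$$b_q=u_q-\sum_{h=1}^\delta\lambda_{q,h}u_{q-h}\qquad(1\le q\le M+\delta).\tag{11}$$

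**Inner code.** Put $a_p=w_p$ at long positions, and $a_p=b_q$ at the $q$th non-long position. Define
$$I_p=\begin{cases}[p,p+B]&p\text{ long},\\ [p,p+N-1]&p\text{ short},\\ [p,p+N]&p\text{ ordinary}.\end{cases}$$
The left endpoints are distinct. The right endpoints are also distinct, and they fill $[N,T]$.

Choose generic rows $g_p\in\mathbb F^{[0,T]}$ with supports $I_p$. Here generic means that every square submatrix whose support contains a perfect matching is nonsingular. Send
$$c_{[0,T]}=\sum_pa_pg_p,\qquad c_{T+i}=b_{M+i}\quad(1\le i\le\delta).$$
This encoder is causal.

### 7.4 Decoding

**Lemma 11.** *Let $0\le i\le\delta$. Suppose the support $E$ of $c_{[0,T+i]}$ has size at most $N$ or lies in an interval of length $B$. Then $a_p=0$ at every long position, and $b_{[1,M+i]}$ is supported in $\delta$ consecutive indices.*

*Proof.* First suppose $E\subseteq[h,h+B-1]\subseteq[0,T+\delta]$. Since the left endpoints are distinct and so are the right endpoints, $a_p\ne0$ implies $I_p\subseteq[h,h+B-1]$. Thus $p$ is not long, and $p\in[h,h+\delta]$. Moreover, $p=h+\delta$ is possible only if $p$ is short, in which case $[h,h+\delta]$ contains a long position. So $b_{[1,M]}$ is supported in $\delta$ consecutive indices.

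If $h+B-1\le T$, we are done. If $h+B-1=T+e$ with $e\ge1$, then $h=k-\delta+e$. In that case $b_{[1,M+i]}$ is supported in $[M-\delta+e+1,M+e]$.

It remains to treat $|E|\le N$ with $N\ge2$. We may assume $a\ne0$, since otherwise $w=0$. Each $p$ with $a_p\ne0$ belongs to a minimal set $P$ of rows that are dependent on the columns outside $E$. Let $V=\bigcup_{p\in P}I_p$. Genericity, Hall's theorem and minimality give $|V\setminus E|\le|P|-1$.

Let $p^*=\max P$. Then
$$|P|+N-1\le|P\cup I_{p^*}|\le|V|\le|P|-1+|E\cap V|\le|P|+N-1.$$
Equality holds throughout. So $p^*$ is short, say in group $j$. Also $V=P\cup I_{p^*}$, $E\subseteq V$ and $|E|=N$.

Since $p+1\in I_p$ for all $p$, the set $P$ is an interval. It does not contain $p_j$, because $p_j+B>\max I_{p^*}$. Hence $P$ lies in group $j$, and
$$E\subseteq[p_j+1,p_j+B-1]\subseteq[0,T].$$
For different $j$, these intervals share at most $B-1-(\delta+1)=N-2$ points. Thus $E$ determines $j$. It follows that $a$ is supported in one group, and that $b_{M+1}=\dots=b_{M+i}=0$. ∎

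We now decode by induction on $i$. At time $T+i$, the symbols $w_0,\dots,w_{i-1}$ are known, because $p_K=0$. Hence $c_{<i}$ is known. The remaining erasures lie in the single window $[i,T+i]$.

By linearity, it suffices to show that the required symbols vanish whenever $c_{[0,T+i]}$ is supported on those erasures. By Lemma 11, the long symbols vanish, and $b_{[1,M+i]}$ is supported in some interval $[h,h+\delta-1]$ with $1\le h\le M+1$.

Equation (11) gives $u_q=0$ for $q<h$. Choose a linear functional $\sigma$ with $\sigma(z_q)=u_q$ on $[h,h+\delta-1]$. By (11), this identity extends to all $q\in[h,M+i]$. Consequently
$$\sigma(e_l)=u_{M+l}=0\qquad(1\le l\le i).$$
So $u$ vanishes at the first $i$ indices of every group. When $i=\delta$, we have $\sigma=0$ and therefore $u=0$. This proves Theorem 4. ∎

## 8. Systematic codes: proof of Theorem 5

Write $u$ for the entire first stream. Put $m=T_1$ and $d=m+B-1$. Define
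$$\eta(a,b)=\bar H(x_{[a,b]}\mid x_{<0},u),\qquad
\varepsilon(L,j)=\bar H(x_L\mid x_{[L+1,L+j]},x_{<0},u).$$
By shift invariance and conditioning, $\varepsilon(L,j)$ is nondecreasing in $L$ and nonincreasing in $j$. Thus the numbers $\varepsilon_L=\varepsilon(L,d-L)$, for $0\le L\le d$, are nondecreasing. By (8), $\eta(0,0)=k_2$, so
$$\sum_{L=0}^d\varepsilon_L=\eta(0,d)=(m+B)k_2.$$

The packets $(x_{<0},x_{[B,T_2]})$ determine $x_0$. Given $u$, a systematic packet has entropy at most $k_2+r$. Therefore
$$k_2+\eta(B-1,T_2-1)=\eta(B,T_2)\le\eta(B,T_2-1)+k_2+r.$$
This says that $\varepsilon(B-1,m+\tau)\le r$. Hence $\varepsilon_{B-\tau-1}=\varepsilon(B-\tau-1,m+\tau)\le r$.

The first $B-\tau$ numbers $\varepsilon_L$ are thus at most $r$. The remaining $m+\tau$ sum to at least $(m+\tau)k_2+(B-\tau)(k_2-r)$. The last $m$ of them are the largest, so
$$\eta(B,d)\ge mk_2+\frac{m(B-\tau)}{m+\tau}(k_2-r).$$

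On the other hand, $(x_{<0},x_{[B,d]})$ determines $u_{[0,d]}$. The first $B$ of these source packets are decoded, and the rest appear systematically. Since $u_{[0,d]}$ is independent of $x_{<0}$,
$$\eta(B,d)\le mn-(m+B)k_1=m(k_2+r)-Bk_1.$$
The last two displays give (7). ∎

## 9. What remains open

For $2\le N<B$, we have not determined the multiplexing region when two deadlines differ by at most $B-N$. Theorem 4 uses large fields, whereas Theorems 1–3 hold over $\mathbb F_2$. We do not treat adaptive relays, stochastic channels, or several streams sent to several different receivers at once.
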